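\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\sttilt}{\operatorname{\mathsf{s\tau\text{-}tilt}}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\face}{\mathsf{F}}
\newcommand{\Z}{\mathbb{Z}}
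\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title{Support $\tau$-tilting posets that detect the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G20; Secondary 06A06, 11B37, 14H40}
\keywords{support $\tau$-tilting poset, $g$-fan, linear recurrence sequence, Skolem--Mahler--Lech theorem}

\begin{abstract}
We show that the class of support $\tau$-tilting posets depends on the ground field. For every prime $p$ we construct a poset which is the support $\tau$-tilting poset of an algebra over an algebraically closed field $K$ if and only if $K$ has characteristic $p$ and is not algebraic over $\FF_p$. The reason is a Skolem--Mahler--Lech theorem for $g$-fans. In characteristic zero, the sets of cones of the Kronecker fan that an algebra can subdivide are exactly the zero sets of linear recurrence sequences with $u_0\neq0$. We also obtain an algebra with two simple modules whose support $\tau$-tilting quiver has infinitely many connected components. This answers a question of Aoki, Higashitani, Iyama, Kase and Mizuno.
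\end{abstract}
\maketitle

\section{Introduction}
Adachi, Iyama and Reiten \cite{AIR} attached to each finite dimensional algebra $\Lambda$ the poset $\sttilt\Lambda$ of basic support $\tau$-tilting modules. Its Hasse quiver records mutation, and its elements can be viewed as two-term silting complexes or as functorially finite torsion classes. The $g$-vectors of these complexes span a fan $\Sigma(\Lambda)$, the $g$-fan \cite{DIJ,AHIKM1}.

\subsection*{Notation}
Fields are algebraically closed, and algebras are basic and finite dimensional.
\begin{enumerate}[1.]
\item Modules are finitely generated right modules, and $P_i=e_i\Lambda$. An arrow $i\to j$ gives a morphism $P_j\to P_i$.
\item \emph{Presilting} and \emph{silting} always refer to two-term complexes in $\Kb(\proj\Lambda)$. We identify $\sttilt\Lambda$ with the poset of basic silting complexes, and a $\tau$-rigid module with its minimal projective presentation. The $g$-vector of $X$ is written $[X]$.
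\item We put $E(X,Y)=E_\Lambda(X,Y):=\Hom_{\Kb(\proj\Lambda)}(X,Y[1])$. Presilting complexes $X,Y$ are \emph{compatible} if $X\oplus Y$ is presilting.
\item We put $\SSS:=\PP^1\times\PP^1$, with coordinates $(s_0:s_1)$ and $(t_0:t_1)$.
\item A \emph{linear recurrence sequence} over $K$ is a sequence $u_k=c(T^kw)$, $k\in\Z$, where $W$ is a finite dimensional $K$-space, $T\in\mathrm{GL}(W)$, $w\in W$ and $c\in W^*$.
\end{enumerate}

\subsection*{Aim of this paper}
Happel and Unger \cite{HU} recovered an acyclic quiver, up to multiple arrows, from the tilting poset of its path algebra. Kase \cite{K} asked how much of an arbitrary algebra is visible in $\sttilt\Lambda$, and proved that the quiver is visible up to loops and multiple arrows. The converse problem is to decide which posets and fans occur. Every finite connected $2$-regular lattice occurs \cite{K}. More precisely, every complete sign-coherent fan of rank two is a $g$-fan, over every field \cite{AHIKM2}. These results, like the descriptions in \cite{AK,K} of the algebras with a prescribed poset, read the same for all fields.

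\begin{question*}
Can the abstract poset $\sttilt\Lambda$ impose a condition on the ground field?
\end{question*}

We know of no earlier example in which it does. Our first result shows that the poset can determine the characteristic, and can even distinguish fields of the same characteristic.

\begin{maintheorem}\label{mt1}
For every prime $p$ there is a $4$-regular poset $\mathcal P_p$ with the following property. There is a $K$-algebra $\Gamma$ with $\sttilt\Gamma\simeq\mathcal P_p$ if and only if $K$ has characteristic $p$ and is not algebraic over $\FF_p$.
\end{maintheorem}

No restriction is placed on $\Gamma$. The obstruction is found in the simplest infinite $g$-fan. For an algebra with vertices $0,1$ put
\[v_k:=|k|\,[P_1]-|k-1|\,[P_0]\quad(k\in\Z),\qquad \sigma_k:=\cone\{v_k,v_{k+1}\}\quad(k\neq0).\]
The $g$-fan of the Kronecker algebra $1\rightrightarrows0$ consists of three quadrants, the cones $\sigma_k$, and their faces. For $S\subset\Z\setminus\{0\}$, let $\Sigma_S$ be obtained from this fan by cutting each $\sigma_k$ with $k\in S$ along the ray through $v_k+v_{k+1}$.

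\begin{maintheorem}\label{mt2}
Let $K$ have characteristic zero. Consider the $K$-algebras $\Lambda$ with vertices $0,1$ and at least two arrows $1\to0$. For $S\subset\Z\setminus\{0\}$ the following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item For some such $\Lambda$, all $v_k$ lie in cones of $\Sigma(\Lambda)$, and $S=\{k\ne0\mid\sigma_k\notin\Sigma(\Lambda)\}$.
\item $\Sigma_S=\Sigma(\Lambda)$ for some such $\Lambda$.
\item $S=\{k\in\Z\mid u_k=0\}$ for a linear recurrence sequence $u$ over $K$.
\item $S$ is the union of a finite set and finitely many residue classes of $\Z$.
\end{enumerate}
The implication {\rm(c)}$\Rightarrow${\rm(b)} holds in every characteristic.
\end{maintheorem}

This contrasts with the finite fans of \cite{AHIKM2}, which can be subdivided at will. For instance, no such algebra has the fan in which every $\sigma_k$ is cut. Also, the periodic part of $S$ on the preprojective side determines the one on the preinjective side.

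In \cite{AHIKM2} algebras are constructed whose Hasse quivers have any finite number of connected components, and it is asked whether infinitely many can occur.

\begin{maintheorem}\label{mt3}
Over every field there is a $20$-dimensional algebra $\Lambda$ with two simple modules such that the Hasse quiver of $\sttilt\Lambda$ has infinitely many connected components.
\end{maintheorem}

In Section~\ref{sec:kron} we show that the set of subdivided cones is, up to a finite set, the set of times at which a cyclic subgroup of an algebraic group meets a closed subset. In Section~\ref{sec:constr} we realize the zeros of linear recurrences as such sets of cones. In Section~\ref{sec:field} we add two vertices, which make this set readable from the poset alone, and apply this to Lech's sequence $(1+t)^k-t^k-1$ \cite{L}. Cutkosky and Srinivas \cite{CS} used cyclic subgroups of Picard groups in the same way, to prove periodicity for linear systems on surfaces in characteristic zero and to disprove it in characteristic $p$.

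All posets constructed here are infinite. We do not decide whether the class of \emph{finite} support $\tau$-tilting posets depends on the field.

\section{Preliminaries}
\subsection{Basic properties}
For two-term complexes $X,Y$ we have
\begin{equation}\label{eq:E}
E(X,Y)=\Hom(X^{-1},Y^0)\big/\big(\Hom(X^0,Y^0)\,d_X+d_Y\Hom(X^{-1},Y^{-1})\big).
\end{equation}
For a basic presilting complex $U$, its \emph{face} $\face(U)\subset\sttilt\Lambda$ is the set of silting complexes having $U$ as a direct summand. We use the following known facts.

\begin{enumerate}[(F1)]
\item A presilting complex is determined by its $g$-vector, and its two terms can be chosen without a common direct summand. The $g$-vectors of the indecomposable summands of a basic silting complex form a $\Z$-basis. The cones they span, with their faces, form the fan $\Sigma(\Lambda)$, and each cone lies in a coordinate orthant \cite{AIR,DIJ}.
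\item We have $T\geq T'$ if and only if $E(T,T')=0$. Two elements are neighbours in the Hasse quiver if and only if they differ in exactly one indecomposable summand, and each summand can be exchanged in exactly one way. Only the maximum has no direct predecessor \cite{AIR}.
\item Exchanging the summand $X$ of $T$ gives a smaller element if and only if $[X]$ has a positive coefficient when $[\Lambda]$ is expanded in the basis given by $T$. Indeed, the dual basis vector is $\pm$ the dimension vector of a brick, with sign $+$ exactly in that case \cite{Asa,Tr}.
\item The face $\face(U)$ is an interval $[T_{\min},T_{\max}]$. There is an algebra $C$ with $|\Lambda|-|U|$ simple modules such that the poset of torsion classes between those of $T_{\min}$ and $T_{\max}$ is isomorphic to the poset of torsion classes of $C$. This restricts to $\face(U)\simeq\sttilt C$. Modulo the $g$-vectors of the summands of $U$, the cones containing them form $\Sigma(C)$ \cite{J,DIRRT,AHIKM1}. Moreover $\face(P_j[1])=\sttilt\Lambda/(e_j)$.
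\end{enumerate}
If $I\subset\rad\Lambda$ is an ideal and $X$ is presilting, then \eqref{eq:E} shows that $X/XI$ is presilting over $\Lambda/I$, with the same $g$-vector.

\subsection{Poset isomorphisms}
In this subsection $\rho:\sttilt\Lambda\to\sttilt\Gamma$ is a poset isomorphism, and the two algebras may be defined over different fields. For lattices, part (1) below is \cite[Corollary 3.4(4)]{K}. For $i\neq j$ we write $P_i/(e_j):=P_i/P_ie_j\Lambda$.

\begin{lemma}\label{lem:faces}
\begin{enumerate}[{\rm(1)}]
\item There is a bijection $U\mapsto\rho U$ between the basic presilting complexes of $\Lambda$ and of $\Gamma$ such that $\rho(\face(U))=\face(\rho U)$. It preserves indecomposability, compatibility and direct sums.
\item The vertices of $\Gamma$ can be numbered so that $\rho$ sends $P_i$, $P_i[1]$ and $P_i/(e_j)$ to the $\Gamma$-complexes of the same name.
\end{enumerate}
\end{lemma}
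\begin{proof}
(1) Let $T_1,\dots,T_r$ be distinct direct successors of an element $T$, and let $U$ be the largest common summand of $T,T_1,\dots,T_r$. By (F2) and (F4), $T$ is the maximum of $\face(U)$. The torsion classes of the $T_i$ correspond to the classes $\Fac\bigoplus_{l\neq i}P_l$ of $C$, whose intersection is zero. Hence the minimum of $\face(U)$ is the meet of the $T_i$ in $\sttilt\Lambda$. Every face arises in this way, so $\rho$ permutes faces and preserves $r=|\Lambda|-|U|$. The complex $U$ is the largest common summand of the elements of $\face(U)$, and direct sums correspond to nonempty intersections of faces. This proves (1).

(2) Number the vertices by the supports of the direct predecessors of $0$. For $P_i$ and $P_i[1]$ the assertion is \cite[Corollary 3.4(1)]{K}. Its proof characterizes these faces in terms of the order, so it does not need a common field. Applying the same result to the restriction $\sttilt\Lambda/(e_j)\simeq\sttilt\Gamma/(e_j)$ gives the assertion for $P_i/(e_j)$.
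\end{proof}

Suppose that $|\Lambda|=3$ and that $V$ is an indecomposable presilting complex. A \emph{side} of $V$ is a sequence $(W_0,\dots,W_{m+1})$ of indecomposable complexes, with $m\geq1$, such that
\begin{itemize}
\item the $V\oplus W_i\oplus W_{i+1}$ $(0\le i\le m)$ are distinct elements of $\sttilt\Lambda$,
\item $V\oplus W_0\oplus W_1$ is the maximum of $\face(V)$, and
\item $[W_{m+1}]\equiv-[W_0]$ modulo $[V]$.
\end{itemize}
Its \emph{type} $(b_1,\dots,b_m)$ is defined by $[W_{i-1}]+[W_{i+1}]\equiv b_i[W_i]$ modulo $[V]$.

\begin{lemma}\label{lem:sides}
The bijection $\rho$ sends sides of $V$ to sides of $\rho V$. A side has type $(0)$ if $m=1$, type $(1,1)$ if $m=2$, and type $(2,1,2)$ or $(1,2,1)$ if $m=3$.
\end{lemma}
\begin{proof}
By (F4), the elements of $\face(V)$ are the maximal cones of a $g$-fan in the plane. The maximum and the minimum are opposite quadrants, and every other maximal cone lies in one of the two remaining quadrants. Hence sides are the same as walks without repeated vertices from the maximum to the minimum in the Hasse graph of $\face(V)$. These are preserved by $\rho$. A side subdivides the quadrant $\cone\{[W_1],-[W_0]\}$ into $m$ unimodular cones. There is one such subdivision for $m=1$ and for $m=2$, and there are two for $m=3$. They have the listed types.
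\end{proof}

\subsection{Lifting indecomposable complexes}
\begin{lemma}\label{lem:lift}
Let $I\subset\rad\Lambda$ be an ideal. Let $X$ be a two-term complex whose terms have no common direct summand, such that $X/XI$ is indecomposable and presilting. If $[X]$ is the $g$-vector of a presilting complex $T$, then $X\simeq T$.
\end{lemma}
\begin{proof}
By (F1) we may take $T$ with the same terms $Q^{-1},Q^0$ as $X$, and $T/TI\simeq X/XI$. After lifting this isomorphism we may assume that $d_X=d+u$, where $d=d_T$ and $u\in L:=\Hom(Q^{-1},Q^0I)$.

The ring of chain endomorphisms of $T/TI$ is local. Let $\mathfrak a\subset\End(Q^0)$ consist of the elements whose reduction is the degree zero component of an element of its radical. Then $\mathfrak a$ is a nilpotent subalgebra without unit.

Suppose that $u\in\mathfrak a^jL$. Since $E(T,T)=0$, we can write $-u=ad-db$. Modulo $I$ the pair $(b,a)$ is a chain endomorphism. After subtracting the same scalar from $a$ and $b$, we have $a\in\mathfrak a$ and $b$ is nilpotent. Then
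\[(1+a)(d+u)(1+b)^{-1}=d+au(1+b)^{-1}\in d+\mathfrak a^{j+1}L.\]
After finitely many steps we reach $d$.
\end{proof}

\subsection{Return sets}
A \emph{return set over $K$} is a set $\{k\in\Z\mid g^k\in V\}$, where $G$ is a commutative algebraic group over $K$, $g\in G(K)$ and $V\subset G$ is closed.

\begin{theorem}\label{thm:sml}
Let $R$ be a return set over $K$.
\begin{enumerate}[{\rm(1)}]
\item If $K$ has characteristic zero or is algebraic over a finite field, then $R$ is the union of a finite set and finitely many residue classes.
\item {\rm\cite{XY}} Let $K$ have characteristic $q>0$. Up to a finite set, the positive part of $R$ is the positive part of a finite union of arithmetic progressions and of subsets of $\Z$ of the form
\[\{f_1(Q^{n_1})+\dots+f_d(Q^{n_d})\mid n_1,\dots,n_d\geq0\},\]
where $Q$ is a power of $q$ and $f_1,\dots,f_d\in\mathbb Q[x]$.
\end{enumerate}
\end{theorem}

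Part (1) is clear over $\overline{\FF}_q$, where $g$ has finite order. In characteristic zero it follows from \cite[Theorem 7]{CS}: if an element generates a dense subgroup of a connected commutative algebraic group, then every infinite subset of that subgroup is dense. Apply this to $g^N$, where $N$ is the number of components of the closure of $\langle g\rangle$.

Part (2) is a weak form of the theorem of Xie and Yang for translations of algebraic groups. It builds on \cite{MS}; for linear recurrences see \cite{D}. We use (2) only to exclude the positive characteristics $q\neq p$ in Main Theorem~\ref{mt1}.

\section{Algebras with a double arrow}\label{sec:kron}
In this section $\Gamma$ is a $K$-algebra with vertices $0,1$ and at least two arrows $1\to0$. Fix a surjection from $\Gamma$ onto the Kronecker algebra, and lifts $m_0,m_1\in U:=\Hom(P_0,P_1)$ of its two arrows. Put $A_i:=\End(P_i)$.

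\subsection{A sheaf on $\PP^1\times\PP^1$}
Let $h(n):=H^0(\PP^1,\cO(n))\oplus H^1(\PP^1,\cO(n))$. This space has dimension $|n+1|$. For $k\in\Z$ put
\[X_k:=\big[\,P_0\otimes h(k-2)\xrightarrow{\ m_0\otimes s_0+m_1\otimes s_1\ }P_1\otimes h(k-1)\,\big].\]
Then $[X_k]=v_k$. Over the Kronecker algebra these are the indecomposable presilting complexes with $g$-vectors $v_k$. Hence Lemma~\ref{lem:lift} gives
\begin{equation}\label{eq:toeplitz}
\text{if $v_k$ lies in a cone of $\Sigma(\Gamma)$, then $X_k$ is presilting.}
\end{equation}
Define a coherent sheaf $\cN$ on $\SSS$ by the exact sequence
\begin{equation}\label{eq:pres}
A_1\otimes\cO(-2,-1)\ \oplus\ A_0\otimes\cO(-1,-2)\xrightarrow{\ \phi\ }U\otimes\cO(-1,-1)\to\cN\to0,
\end{equation}
where $\phi(a_1,a_0)=a_1(s_0m_0+s_1m_1)+(t_0m_0+t_1m_1)a_0$.

\begin{proposition}\label{prop:sheaf}
We have $H^1(\cN)=0$. Suppose that $k,l\geq1$ or $k,l\leq0$. Then there is a surjection $E(X_k,X_l)\to H^1(\cN(1-k,l))$. It is bijective if $|k-l|\le1$ and $|k|$ is sufficiently large.
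\end{proposition}
\begin{proof}
Let $\cI$ be the image and $\cJ$ the kernel of $\phi$. The line bundles in \eqref{eq:pres} have no cohomology. Since $H^2$ is right exact on $\SSS$, we get $H^2(\cI)=0$, and so $H^1(\cN)=0$.

Now twist \eqref{eq:pres} by $\cO(1-k,l)$. The three line bundles become $\cO(-k-1,l-1)$, $\cO(-k,l-2)$ and $\cO(-k,l-1)$. By the assumption on $k,l$ they have only first cohomology. Serre duality gives $h(n)^*\simeq h(-n-2)$, compatibly with multiplication by $s_0$ and $s_1$. So by the K\"unneth formula, $H^1$ of the three terms of $\phi(1-k,l)$ is
\[\Hom(X_k^0,X_l^0),\qquad\Hom(X_k^{-1},X_l^{-1}),\qquad\Hom(X_k^{-1},X_l^0),\]
respectively. By \eqref{eq:E}, $E(X_k,X_l)$ is the cokernel of $H^1(\phi(1-k,l))$.

As before $H^2(\cI(1-k,l))=0$, which gives the surjection. It is bijective if $H^2(\cJ(1-k,l))=0$. Relative Serre vanishing for the two projections gives an integer $n_0$ such that $H^2(\cJ(i,j))=0$ whenever $i\geq n_0$ or $j\geq n_0$. This proves the last assertion.
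\end{proof}

\subsection{Subdivided cones form a return set}
\begin{theorem}\label{thm:return}
Suppose that $v_k$ lies in a cone of $\Sigma(\Gamma)$ for every $k\geq1$. Let $S_+$ be the set of $k\geq1$ such that $X_k$ and $X_{k+1}$ are not compatible. Then there is a return set $R$ over $K$ with $0\notin R$, whose positive part is a cofinite subset of $S_+$.

If the hypothesis holds for all $k\in\Z$, then $R$ can be chosen to be a cofinite subset of the set of all $k\neq0$ such that $X_k$ and $X_{k+1}$ are not compatible.
\end{theorem}
\begin{proof}
By \eqref{eq:toeplitz} and Proposition~\ref{prop:sheaf},
\begin{equation}\label{eq:van}
H^1(\cN(1-k,k))=0\qquad(k\geq1).
\end{equation}
If $\cN$ had positive rank, then $\chi(\cN(1-k,k))$ would be negative for large $k$, contradicting \eqref{eq:van}. So the support of $\cN$ has dimension at most one. We use repeatedly that $H^1$ is right exact on such sheaves, and that it vanishes on sheaves of finite length.

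Multiplication by a general linear form in $t_0,t_1$ gives a map $\cN\to\cN(0,1)$ whose cokernel has finite length. Hence \eqref{eq:van} implies $H^1(\cN(1-k,k+1))=0$. By Proposition~\ref{prop:sheaf} we conclude, for $k\geq1$:
\begin{equation}\label{eq:crit}
H^1(\cN(-k,k))\neq0\ \Longrightarrow\ k\in S_+,\quad\text{and the converse holds for large $k$.}
\end{equation}

Put $\mathcal M:=\cO(-1,1)$, and let $C$ be an integral curve in the support of $\cN$. If $\deg\mathcal M|_C<0$, then the quotient $\cN|_C$ has $\chi(\cN|_C(1-k,k))\to-\infty$, which again contradicts \eqref{eq:van}. So $\deg\mathcal M|_C\geq0$.

Let $\cN_+$ be the largest subsheaf of $\cN$ whose support contains no curve on which $\mathcal M$ has degree zero, and put $\cN':=\cN/\cN_+$. The bundle $\mathcal M$ is ample on the support of $\cN_+$. Thus the surjection
\begin{equation}\label{eq:surj}
H^1(\cN\otimes\mathcal M^k)\to H^1(\cN'\otimes\mathcal M^k)
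\end{equation}
is bijective for large $k$. Put $R:=\{k\in\Z\mid H^1(\cN'\otimes\mathcal M^k)\neq0\}$. Then $0\notin R$, because $H^1(\cN)=0$. By \eqref{eq:crit}, the positive part of $R$ is a cofinite subset of $S_+$.

We show that $R$ is a return set. We may assume that $\cN'\neq0$. Its support is a union of curves on which $\mathcal M$ has degree zero, that is, of curves of bidegree $(e,e)$. So $\cN'$ is a module over $\cO_D$ for an effective divisor $D$ of bidegree $(d,d)$, $d\geq 1$, with the same support. We have $H^0(\cO_D)=K$. The line bundles on $D$ of degree zero on every component form a commutative algebraic group $G=\Pic^0(D)$, and there is a Poincar\'e bundle on $D\times G$ \cite[Sections 8.1, 8.4, 9.2]{BLR}. By semicontinuity,
\[V:=\{\mathcal L\in G\mid H^1(\cN'\otimes\mathcal L)\neq0\}\]
is closed. So $R$ is the return set of $V$ for $g=\mathcal M|_D$.

Finally, suppose that the hypothesis holds for all $k\in\Z$. Then \eqref{eq:van} also holds for $k\leq0$, and the analogue of \eqref{eq:crit} holds for $k\leq-1$. Letting $k\to-\infty$ excludes curves with $\deg\mathcal M|_C>0$. So $\cN_+$ has finite length, and \eqref{eq:surj} is bijective for every $k$. The last assertion follows.
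\end{proof}

\section{From linear recurrences to algebras}\label{sec:constr}
Fix a linear recurrence sequence $u_k=c(T^kw)$ over $K$ with $u_0\neq0$.

\subsection{The sheaf of a recurrence}
Put $\lambda=s_1/s_0$ and $\mu=t_1/t_0$. Let $\mu$ act on $W[\lambda,\lambda^{-1}]$ as $\lambda T$, and put
\[N_0:=\ker c+\lambda W[\lambda],\qquad N_\infty:=Kw+\lambda^{-1}W[\lambda^{-1}].\]
These are finitely generated modules over $K[\lambda,\mu]$ and $K[\lambda^{-1},\mu^{-1}]$ respectively. They glue to a sheaf on the union of the two charts $s_0t_0\neq0$ and $s_1t_1\neq0$. Its support consists of the curves $s_0t_1=\zeta s_1t_0$, where $\zeta$ is an eigenvalue of $T$. Since $\zeta\neq0$, these curves are closed in $\SSS$. So we obtain a coherent sheaf $\cN_u$ on $\SSS$.

\begin{lemma}\label{lem:Nu}
\begin{enumerate}[{\rm(1)}]
\item If $i+j\geq1$, then $H^1(\cN_u(i,j))=0$ and $\dim H^0(\cN_u(i,j))=(i+j)\dim W$.
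\item The spaces $H^0(\cN_u(-k,k))$ and $H^1(\cN_u(-k,k))$ are one-dimensional if $u_k=0$, and are zero otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
The transition function of $\cO(i,j)$ is $\lambda^i\mu^j$. So the \v Cech complex of $\cN_u(i,j)$ is
\[N_0\oplus\lambda^{i+j}T^jN_\infty\longrightarrow W[\lambda,\lambda^{-1}].\]
It is graded by the powers of $\lambda$, and (1) is read off degree by degree. If $(i,j)=(-k,k)$, then the map is bijective in nonzero degrees, and in degree zero it is $\ker c\oplus KT^kw\to W$.
\end{proof}

\subsection{Split extensions}
Let $H$ be an algebra, and let $F,F'$ be $K$-linear functors from $\proj H$ to vector bundles on $\PP^1$. We extend them termwise to complexes. Let $\cF$ be a coherent sheaf on $\SSS$ such that $\cF\otimes((FH)^\vee\boxtimes F'H)$ has no higher cohomology. Then
\[Z:=H^0\big(\cF\otimes((FH)^\vee\boxtimes F'H)\big)\]
is an $H$-bimodule, with left action through $F'$ and right action through $F$. Let $\Lambda:=H\ltimes Z$, with $Z^2=0$. We denote a complex $X$ over $H$ and the complex $X\otimes_H\Lambda$ by the same letter.

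\begin{lemma}\label{lem:layer}
For two-term complexes $X,Y$ over $H$,
\[E_\Lambda(X,Y)\simeq E_H(X,Y)\oplus\mathbb H^1\big(\SSS,\cF\otimes((FX)^\vee\boxtimes F'Y)\big).\]
\end{lemma}
\begin{proof}
The Hom complex over $\Lambda$ is $\Hom^\bullet_H(X,Y)\oplus\Hom^\bullet_H(X,Y\otimes_HZ)$. The second summand is the complex of global sections of $\cF\otimes((FX)^\vee\boxtimes F'Y)$, whose terms have no higher cohomology.
\end{proof}

\begin{lemma}\label{lem:blow}
Let $X\not\simeq X'$ be compatible indecomposable presilting complexes over $H$ with endomorphism ring $K$. Suppose that $E_\Lambda(X,X)$, $E_\Lambda(X',X')$ and $E_\Lambda(X,X')$ vanish, and put $r:=\dim E_\Lambda(X',X)$.
\begin{enumerate}[{\rm(1)}]
\item If $r=1$, then there is an indecomposable presilting complex $Y$ over $\Lambda$ with $[Y]=[X]+[X']$. It is compatible with $X$, with $X'$, and with every presilting complex that is compatible with both.
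\item If $r\geq2$, then $[X]+[X']$ lies in no cone of $\Sigma(\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a nonsplit triangle $X\to Y\to X'\to X[1]$. The connecting maps from $\End(X)$ and from $\End(X')$ to $E_\Lambda(X',X)$ are surjective. Hence $E_\Lambda(Y,X)=0=E_\Lambda(X',Y)$. All other required vanishings follow directly from the long exact sequences.

By (F1), $Y/YZ\simeq X\oplus X'$. If $Y$ were decomposable, its summands would have $g$-vectors $[X]$ and $[X']$. Then $Y\simeq X\oplus X'$ over $\Lambda$, contradicting $r=1$.

(2) Suppose that $Y$ is presilting with this $g$-vector. Then $\overline Y:=Y/YZ\simeq X\oplus X'$, and the differential of $Y$ has the form $d_{\overline Y}+e$, where $e$ has entries in $Z$. The subcomplex $\Hom_H^\bullet(\overline Y,\overline Y\otimes_H Z)$ of $\Hom^\bullet_\Lambda(Y,Y)$ gives an exact sequence
\[\End_H(\overline Y)\xrightarrow{\ \varphi\,\mapsto\,\varphi e-e\varphi\ }\Hom_H(\overline Y,\overline Y\otimes_HZ[1])\to E_\Lambda(Y,Y)=0.\]
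Only the block from $X'$ to $X$ of the middle term is nonzero, and it has dimension $r$. Since $\End_H(X)=\End_H(X')=K$, the first map has image in the span of the class of $e$. Hence $r\le1$.
\end{proof}

\subsection{Proofs of Main Theorems~\ref{mt2} and~\ref{mt3}}
Let $H$ be the Kronecker algebra. Let $F=F'$ send $P_i$ to $\cO(i)$ and the arrows to the two coordinates. This induces the usual equivalence $\Kb(\proj H)\simeq\Db(\PP^1)$. It sends $X_k$ to $\cO(k)$ for $k\geq1$, and to $\cO(k)[1]$ for $k\leq0$.

For $r\geq1$ take $\cF=\cN_u(1,0)^{\oplus r}$. The required vanishing holds by Lemma~\ref{lem:Nu}, because $u_0\neq0$. Denote the resulting algebra by $\Lambda_{u,r}$. By Lemma~\ref{lem:Nu} it has dimension $4+4r\dim W$, and $\Hom(P_1,P_0)=0$. So the three quadrants of the Kronecker fan belong to $\Sigma(\Lambda_{u,r})$.

Let $k\neq0$ and $a,b\in\{k,k+1\}$. By Lemmas~\ref{lem:Nu} and~\ref{lem:layer},
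\begin{equation}\label{eq:rank2}
\dim E(X_a,X_b)=r\dim H^1(\cN_u(1-a,b))=
\begin{cases}r&\text{if $(a,b)=(k+1,k)$ and $u_k=0$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The vector $[P_1]-[P_0]$ lies in no cone of $\Sigma(\Lambda_{u,r})$, since this already fails for the factor algebra $H$.

\begin{proof}[Proof of Main Theorem~\ref{mt2}]
(c)$\Rightarrow$(b). We have $u_0\neq0$, since $0\notin S$. By \eqref{eq:rank2} and Lemma~\ref{lem:blow}(1), every cone of $\Sigma_S$ belongs to $\Sigma(\Lambda_{u,1})$. These cones cover the plane except for the ray through $[P_1]-[P_0]$, so the two fans are equal.

(b)$\Rightarrow$(a) is clear, and (a)$\Rightarrow$(d) follows from Theorems~\ref{thm:return} and~\ref{thm:sml}(1).

(d)$\Rightarrow$(c). Let $u$ be the product of a polynomial whose roots form the finite set and a periodic function that vanishes exactly on the residue classes. The translates of $u$ span a finite dimensional space, on which the shift is invertible. So $u$ is a linear recurrence sequence.
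\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mt3}]
Let $u_k=1$ for even $k$ and $u_k=0$ for odd $k$. This sequence is obtained from $W=K^2$ and the transposition of the two basis vectors. The algebra $\Lambda_{u,2}$ has dimension $20$.

By \eqref{eq:rank2}, every $v_k$ lies in a maximal cone of its $g$-fan. By Lemma~\ref{lem:blow}(2), the vectors $v_k+v_{k+1}$ with $k$ odd lie in no cone. Neighbours in the Hasse quiver are cones sharing a ray, so a connected component lies in a single sector between missing rays. Hence $X_2,X_4,X_6,\dots$ belong to different components.
\end{proof}

\begin{remark}
The same argument shows that the Hasse quiver of $\sttilt\Lambda_{u,2}$ is connected if and only if $u$ has no zero in $\Z$. So deciding connectedness for algebras with two simple modules is at least as hard as the two-sided Skolem problem.
\end{remark}

\section{Reading the zeros from the poset}\label{sec:field}
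We keep the sequence $u$ over $K$, and put $S:=\{k\geq1\mid u_k=0\}$. The poset of $\Lambda_{u,1}$ does not remember $S$: cutting cones only inserts elements into an infinite chain. We now add two vertices to repair this.

\begin{theorem}\label{thm:transfer}
There is a $K$-algebra $\Lambda_u$ with four simple modules and the following property. If $\Gamma$ is an algebra over a field $K'$ and $\sttilt\Gamma\simeq\sttilt\Lambda_u$, then $S$ differs by a finite set from the positive part of a return set over $K'$.
\end{theorem}

\subsection{The algebra}
Let $H$ be the path algebra of the quiver with arrows $2\to1\to0$ and $2\to0$. Denote the corresponding morphisms by $\alpha:P_0\to P_1$, $\beta:P_1\to P_2$ and $\gamma:P_0\to P_2$.

Its indecomposable preprojective modules are $M_0,M_1,\dots$, where $M_a=P_a$ for $a\le2$, and there are almost split sequences
\begin{equation}\label{eq:AR}
0\to M_a\to M_{a+1}\oplus M_{a+2}\to M_{a+3}\to0.
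\end{equation}
We have $\Ext^1_H(M_a,M_b)=0$ for $a\leq b+2$. With $\delta:=[P_2]-[P_0]$, the $g$-vectors are
\[[M_{2k}]=[P_0]+k\delta,\qquad[M_{2k+1}]=[P_1]+k\delta.\]
By \eqref{eq:AR}, the irreducible monomorphism $M_a\to M_{a+1}$ has cokernel $N:=\operatorname{coker}\alpha$ for even $a$, and cokernel $\operatorname{coker}\beta$ for odd $a$. The module $N$ is regular and rigid. It is compatible with $M_a$ for odd $a$, because $M_a$ then has the same dimension at the vertices $0$ and $1$.

Define $F$ and $F'$ by the following table.
\[\begin{array}{c|ccc|ccc}
&P_0&P_1&P_2&\alpha&\beta&\gamma\\\hline
F&\cO&\cO&\cO(1)&1&s_1&s_0\\
F'&\cO&\cO(1)&\cO(1)&t_1&1&t_0
\end{array}\]
On the Kronecker algebra $\End(P_0\oplus P_2)$ both are the usual equivalence, so $FM_{2k}\simeq F'M_{2k}\simeq\cO(k)$. Moreover $F$ kills the cone of $\alpha$, and $F'$ kills the cone of $\beta$. Hence in $\Db(\PP^1)$
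\[FM_a\simeq\cO(\lfloor a/2\rfloor),\qquad F'M_b\simeq\cO(\lceil b/2\rceil).\]

Take $\cF=\cN_u(1,0)$. The relevant twists are $\cN_u(1-\lfloor a/2\rfloor,\lceil b/2\rceil)$. For $a\le b+2$ their total degree is positive, except when $(a,b)=(2k+2,2k)$, where the twist is $\cN_u(-k,k)$. In particular the vanishing required in Section~\ref{sec:constr} holds. Let $\Lambda':=H\ltimes Z$ be the resulting algebra. For $a\leq b+2$, Lemmas~\ref{lem:Nu} and~\ref{lem:layer} give
\begin{equation}\label{eq:rank3}
\dim E_{\Lambda'}(M_a,M_b)=\begin{cases}1&\text{if $(a,b)=(2k+2,2k)$ with $k\in S$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

The complex $N$ remains presilting and compatible with $M_1$ and $M_3$ over $\Lambda'$. Indeed $FN=0$, and $F'N$ is a skyscraper sheaf. The support of $\cN_u$ meets each fibre $\PP^1\times\{\mathrm{pt}\}$ in a finite set. So the second summand in Lemma~\ref{lem:layer} vanishes for these pairs.

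Finally, let $\Lambda_u$ be the one-point extension of $\Lambda'$ by the $H$-module $\operatorname{coker}\gamma$, with new vertex $3$. Then $\Lambda_u/(e_3)=\Lambda'$, and $P_3$ is uniserial with composition factors $S_3,S_2,S_1,S_0$ from top to socle.

\subsection{A chain of mutations}
For $k\in S$, let $Y_k$ be the complex given by Lemma~\ref{lem:blow}(1) for $M_{2k}$ and $M_{2k+2}$. By \eqref{eq:rank3} we obtain a chain of neighbours in $\sttilt\Lambda'$. It consists of
\[C_a:=M_a\oplus M_{a+1}\oplus M_{a+2}\qquad(a=0,1,2,\dots),\]
except that for $k\in S$ the term $C_{2k}$ is replaced by the two terms
\[M_{2k}\oplus M_{2k+1}\oplus Y_k,\qquad Y_k\oplus M_{2k+1}\oplus M_{2k+2}.\]
Put $M_{2k}^-:=Y_{k-1}$ if $k-1\in S$, and $M^-_{2k}:=M_{2k-2}$ otherwise. Put $M_{2k}^+:=Y_k$ if $k\in S$, and $M^+_{2k}:=M_{2k+2}$ otherwise.

\begin{lemma}\label{lem:table}
The following are sides over $\Lambda'$, where $k\geq1$.
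\[\begin{array}{l|l|l}
V&\text{side}&\text{type}\\\hline
M_1&(M_0,\,M_2,\,M_3,\,N)&(1,1)\\
M_{2k}&(M_{2k}^-,\,M_{2k-1},\,M_{2k+1},\,M_{2k}^+)&(1,1)\\
M_{2k+1},\ k\notin S&(M_{2k-1},\,M_{2k},\,M_{2k+2},\,M_{2k+3})&(1,1)\\
M_{2k+1},\ k\in S&(M_{2k-1},\,M_{2k},\,Y_k,\,M_{2k+2},\,M_{2k+3})&(2,1,2)\\
Y_k,\ k\in S&(M_{2k},\,M_{2k+1},\,M_{2k+2})&(0)
\end{array}\]
\end{lemma}
\begin{proof}
All silting complexes involved belong to the chain, except $M_1\oplus M_3\oplus N$. The congruence $[W_{m+1}]\equiv-[W_0]$ and the types are read off from the $g$-vectors.

It remains to see that the first complex of each side is the maximum of $\face(V)$. For $V=M_1$ it is $\Lambda'$ itself. In the other cases we use the identities, valid for $j\geq0$,
\begin{align*}
[\Lambda']&=(3j+1)[M_{2j}]+[M_{2j+1}]-(3j-1)[M_{2j+2}]\\
&=(3j+2)[M_{2j+1}]+2[M_{2j+2}]-(3j+1)[M_{2j+3}].
\end{align*}
They show that, modulo $[V]$, the vector $[\Lambda']$ is a positive combination of $[W_0]$ and $[W_1]$. For $V=Y_k$ the coefficients are $6k$ and $1$. Now apply (F2)--(F4).
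\end{proof}

\subsection{Recovering a factor algebra}
Let $\rho:\sttilt\Lambda_u\to\sttilt\Gamma$ be a poset isomorphism, where $\Gamma$ is a $K'$-algebra. Number the vertices of $\Gamma$ as in Lemma~\ref{lem:faces}, and put $\Gamma':=\Gamma/(e_3)$. Then $\rho$ restricts to an isomorphism $\sttilt\Lambda'\simeq\sttilt\Gamma'$, which we also denote by $\rho$. Let $H'$ be the path algebra of the quiver of $H$ over $K'$.

\begin{lemma}\label{lem:factor}
There is a surjection $\Gamma'\to H'$ that respects the vertices.
\end{lemma}
\begin{proof}
Put $U_j:=P_3/(e_j)$ for $j=0,1,2$. Over $\Lambda_u$ the following hold:
\begin{itemize}
\item $P_3$ is compatible with each $U_j$, but with none of $P_0[1],P_1[1],P_2[1]$;
\item $U_2$ is compatible with $P_0[1]$ and $P_1[1]$, and $U_1$ is compatible with $P_0[1]$.
\end{itemize}
By Lemma~\ref{lem:faces} they also hold over $\Gamma$, where we now work.

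The minimal presentation of $U_j$ has the form $f:P_j^{\oplus b}\to P_3$ with $b\geq1$. Since $E(U_j,P_3)=0$, we have $\Hom(P_j,P_3)^{\oplus b}=\End(P_3)f$. So $\Hom(P_j,P_3)$ is a nonzero cyclic $\End(P_3)$-module.

Let $B$ be the quotient of $P_3$ by the images of all its nilpotent endomorphisms. By what we have just shown, $\dim Be_j=1$ for all four vertices $j$. The module $B/Be_j\Gamma$ is a quotient of $U_j$. So the second item shows that $Be_2\Gamma$ contains $Be_1$, and that $Be_1\Gamma$ contains $Be_0$. Hence $B_1:=Be_2\Gamma$ is a uniserial $\Gamma'$-module with composition factors $S_2,S_1,S_0$.

Over $\Lambda'$, the module $P_2/(e_1)$ is not compatible with $P_0[1]$, because of $\gamma$. By Lemma~\ref{lem:faces} the same holds over $\Gamma'$. So $\Gamma'$ has an arrow $2\to0$, and hence a uniserial module $B_2$ with composition factors $S_2,S_0$.

Consider the action of $\Gamma'$ on $B_1\oplus B_2$. Each of $e_i\Gamma'e_i$, $e_2\Gamma'e_1$ and $e_1\Gamma'e_0$ acts through a one-dimensional space, and $e_i\Gamma'e_j$ acts as zero for $i<j$. Some element of $e_2\Gamma'e_1\Gamma'e_0$ acts nontrivially on $B_1$ and as zero on $B_2$, while an arrow $2\to0$ acts nontrivially on $B_2$. So $e_2\Gamma'e_0$ acts through a two-dimensional space, and the image of $\Gamma'$ is $H'$.
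\end{proof}

\subsection{Recovering the $g$-vectors}
\begin{proposition}\label{prop:decode}
We have $[\rho M_a]=[M_a]$ for all $a\geq0$, and $[\rho Y_k]=[Y_k]$ for all $k\in S$.
\end{proposition}
\begin{proof}
We use induction along the chain. The assertion holds for $C_0=\Lambda'$ by Lemma~\ref{lem:faces}(2).

Consider a step that replaces the summand $U$ by $U^*$ and keeps $V$ and $V'$. The two cones are unimodular and adjacent, so
\[[\rho U]+[\rho U^*]=x[\rho V]+x'[\rho V']\]
for some integers $x,x'$. By inspection, $(U,V',U^*)$ are consecutive terms of the side of $V$ in Lemma~\ref{lem:table}, and $(U,V,U^*)$ are consecutive terms of the side of $V'$. So $x'$ and $x$ are entries of the types of the corresponding sides of $\rho V$ and $\rho V'$.

By Lemma~\ref{lem:sides} these types are the same as over $\Lambda'$, with one possible exception: for $k\in S$, the side of $\rho M_{2k+1}$ might have type $(1,2,1)$. It suffices to exclude this.

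Let $k\in S$ be minimal with this type. Then the assertion holds for the chain up to $C_{2k-1}$, and the next two steps give
\begin{align*}
[\rho Y_k]&=[M_{2k}]+[M_{2k+1}]-[M_{2k-1}]=[M_{2k+2}],\\
[\rho M_{2k+2}]&=2[\rho Y_k]-[M_{2k}]=[M_{2k+4}].
\end{align*}
The complexes $\rho M_{2k+1}$ and $\rho M_{2k+2}$ are compatible. By Lemma~\ref{lem:factor} they reduce to compatible presilting complexes over $H'$, with $g$-vectors $[M_{2k+1}]$ and $[M_{2k+4}]$. By (F1) these are the preprojective modules $M_{2k+1}$ and $M_{2k+4}$ of $H'$. This contradicts the almost split sequence \eqref{eq:AR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
By Lemma~\ref{lem:factor}, the algebra $\Gamma_0:=\End_{\Gamma'}(P_0\oplus P_2)$ maps onto the Kronecker algebra. By Proposition~\ref{prop:decode}, for $k\geq1$ the complex $\rho M_{2k}$ has $g$-vector $k[P_2]-(k-1)[P_0]$. By (F1) its terms are sums of copies of $P_0$ and $P_2$, so we may regard it as a presilting complex over $\Gamma_0$ with $g$-vector $v_k$.

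By \eqref{eq:rank3} and Lemma~\ref{lem:faces}, $\rho M_{2k}$ and $\rho M_{2k+2}$ are compatible if and only if $k\notin S$. Now apply Theorem~\ref{thm:return} to $\Gamma_0$.
\end{proof}

\subsection{Proof of Main Theorem~\ref{mt1}}
Let $K_0$ be an algebraic closure of $\FF_p(t)$, and put
\[u_k:=(1+t)^k-t^k-1.\]
Then $u_0=-1$ and $S=\{1,p,p^2,\dots\}$. Define $\mathcal P_p:=\sttilt\Lambda_u$, over $K_0$.

Suppose that $K$ has characteristic $p$ and is not algebraic over $\FF_p$. Then $K$ contains a copy of $K_0$. For fixed terms, the differentials of presilting complexes form an open subset, defined over $K_0$, of an affine space. If it has a $K$-point, then it has a $K_0$-point. So by (F1) every presilting complex over $\Lambda_u\otimes_{K_0}K$ is defined over $K_0$. Extension of scalars preserves indecomposability and the dimensions of the spaces $E(X,Y)$. Hence $\sttilt(\Lambda_u\otimes_{K_0}K)\simeq\mathcal P_p$.

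Conversely, suppose that $\mathcal P_p\simeq\sttilt\Gamma$ for a $K$-algebra $\Gamma$. By Theorem~\ref{thm:transfer}, the powers of $p$ form, up to a finite set, the positive part of a return set over $K$. This set is infinite and contains no infinite arithmetic progression. By Theorem~\ref{thm:sml}(1), $K$ has a positive characteristic $q$ and is not algebraic over $\FF_q$.

One of the sets $\{\sum_if_i(Q^{n_i})\}$ in Theorem~\ref{thm:sml}(2) must be unbounded above. So some $f_i$ is nonconstant with positive leading coefficient. Fixing the other exponents, we obtain a nonconstant polynomial $f$ such that $f(Q^n)$ is a power of $p$ for all large $n$. The ratios $f(Q^{n+1})/f(Q^n)$ are then integral powers of $p$, and they converge to $Q^{\deg f}>1$. Hence $Q^{\deg f}$ is a power of $p$, and $q=p$. \qed

\end{document}
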